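\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Positioning systems in curved space-time:\\
from emission to normal coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transformation from emission coordinates to Riemann normal coordinates
is obtained in an arbitrary space-time, for non-degenerate emitter
configurations whose size $d$ is small compared with the curvature scale
$\Lambda$. It is the limit of an explicit iteration which, in Minkowski
space-time, stops after one step at the formula of Coll, Ferrando and
Morales-Lladosa. Up to a distance of order $(d\Lambda^2)^{1/3}$, the emission
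times and the orientation determine the user, and the convergence is uniform
even where the Jacobian vanishes. This order is optimal: at that distance
the quadratic equation of the flat theory becomes a cubic, and three users
can receive the same times. For a shrinking tetrahedral constellation, the
exact asymptotic distance of the first ambiguity is computed from the Weyl
tensor. The only Weyl tensors producing no ambiguity at this order form an
explicit two-dimensional space.
\end{abstract}

\section{Introduction}

In relativistic positioning, an event is labelled by the readings $\tau^A$
of four clocks, $A=1,2,3,4$, carried to it by light signals. These labels are
its emission coordinates \cite{CP}. A user who knows the metric and the
world-lines $\gamma_A(\tau^A)$ of the clocks locates himself by intersecting
four light cones. How is the intersection computed, and how many events
does it contain?

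Coll, Ferrando and Morales-Lladosa \cite{CFM} answered both questions in
Minkowski space-time. If the four emission events span a hyperplane, there
are at most two solutions. They are given by one formula in which the only
extra datum is a sign, the orientation. The same authors later showed how to
read this sign from the positions of the emitters on the sky \cite{CFM2}.
Further uniqueness results for the flat problem are given in \cite{BK,BK2}.

The purpose of this paper is to extend the transformation of \cite{CFM} to an
arbitrary gravitational field, and to find how far from the emitters the four
times and the orientation suffice to locate a user.

In curved space-time the problem is naturally posed with the world function
\cite{Synge,Bahder}. It has been treated perturbatively for particular
emitters \cite{Bini} and numerically \cite{Delva,Bunandar,Feng}. The
algorithm of Feng, Hejda and Carloni \cite{Feng} applies to general weakly
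curved metrics and starts from the flat solution. It assumes that the
intersection is unique, and its convergence is assessed by numerical tests.
These authors also point out that the flat formula remains valid in
conformally flat space-times. In the other direction, Nenashev and
Baranovskii \cite{NB} characterized conformal flatness by a closure property
of sixteen null relations among eight events. Their construction places four
events on a circle, a degenerate configuration which \cite{CFM} excludes. A
related Riemannian phenomenon is the obstruction to Delaunay triangulations
of \cite{BDGM}.

Here the configurations are uniformly non-degenerate. Theorem
\ref{th-transf} gives the exact transformation, with bounds on the number of
solutions, and contains the result of \cite{CFM} as its flat case. Theorem
\ref{th-range} shows that, for a tetrahedral constellation of size
$\delta\to0$, times and orientation cease to determine the user at a distance
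\[
L\sim(\delta/\kappa)^{1/3},
\]
where $\kappa$ is an explicit function of the Weyl tensor and of the
tetrahedron. All the cases with $\kappa=0$ are identified.

Section \ref{sec-2} sets up the equations in normal coordinates. Section
\ref{sec-3} solves three of them, and section \ref{sec-4} studies the
remaining scalar equation. Section \ref{sec-5} treats the emission conditions
and the orientation. The transformation is obtained in section \ref{sec-6}
and its range in section \ref{sec-7}. Section \ref{sec-8} discusses the scope
of the results. Two proofs are deferred to the appendices.

\section{Statement of the problem. Emission relations in normal coordinates}
\label{sec-2}

\subsection{The main relations}

The space-time is smooth, with signature $(-,+,+,+)$. The sign of the Riemann
tensor $R$ is that for which $R(v,w,v,w)\ge0$ on a round sphere, and $W$ is
the Weyl tensor. Emitters, signals and users lie in an oriented and
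time-oriented convex normal neighbourhood $\mathcal U$, with world function
$\sigma$ and volume form $\vol$.

Fix four emission times. The events $\gamma_A\equiv\gamma_A(\tau^A)$ form the
\emph{configuration}. A \emph{user} of it is an event $x$ that satisfies the
\emph{null propagation equations}
\begin{equation}\label{null}
\sigma_A(x)\equiv\sigma(x,\gamma_A)=0,\qquad A=1,\dots,4,
\end{equation}
and the \emph{emission conditions}, namely that $x$ lies in the causal future
of each $\gamma_A$ within $\mathcal U$.

Take $o=\gamma_4$ as origin, and write $x=\exp_o y$ and
$\gamma_a=\exp_o e_a$, $a=1,2,3$. Dots and squares denote the metric at $o$.
If $u$ is the unit velocity of emitter 4 at $o$, then
$\langle v,w\rangle=v\cdot w+2(u\cdot v)(u\cdot w)$ is a Euclidean product,
whose norm is written $|v|$. Define $h$ by
\begin{equation}\label{defh}
2\sigma(\exp_o y,\exp_o e)=(y-e)^2+h(y,e).
\end{equation}
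At $e=0$, the world function equals $y^2/2$ and its gradient in $e$ is $-y$
\cite{Synge}. Since $\sigma$ is symmetric,
\begin{equation}\label{double}
h=\partial_eh=0\ \text{ at } e=0,\qquad h=\partial_yh=0\ \text{ at } y=0 .
\end{equation}
We also use the standard expansion (see \cite{Brewin}, section 9)
\begin{equation}\label{expansion}
h(y,e)=-\tfrac13R(y,e,y,e)+O\big((|y|+|e|)^5\big),
\end{equation}
where $R$ is evaluated at $o$.

\subsection{Curvature scale, size and thickness}

Fix an integer $M\ge3$. A length $\Lambda$ is a \emph{curvature scale} at $o$
if the coordinate ball $|y|\le\Lambda$ lies in $\mathcal U$ and
\begin{equation}\label{scale}
|\partial^jh(y,e)|\le\Lambda^{2-j}\qquad
\text{for } 4\le j\le M+3,\quad |y|,|e|\le\Lambda .
\end{equation}
In any space-time, every sufficiently small length is a curvature scale. In
Minkowski space-time $h=0$, and every length is one.

As in \cite{CFM}, the \emph{configuration vector} $\chi$ and the scalars
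$\Omega_a$ are defined by
\[
\chi\cdot v=\vol(v,e_1,e_2,e_3),\qquad \Omega_a=\tfrac12e_a^2 .
\]
The \emph{size} of the configuration is $d=\max_a|e_a|$, assumed positive. We
say that it has \emph{thickness} $\theta>0$ if $|\chi|\ge\theta d^3$. Any
configuration with $\chi\ne0$ has some thickness.

In the derivations of sections \ref{sec-3}--\ref{sec-6} we set $\Lambda=1$.
The positive constants $C$ and $c$, and those implied by $O(\ )$, depend only
on $\theta$ and $M$. The size $d$ is supposed smaller than a constant of the
same kind. We write $j_+=\max(j,0)$.

\section{The main system}
\label{sec-3}

Subtracting the fourth equation (\ref{null}) from the others, one finds that
(\ref{null}) is equivalent to $y^2=0$ together with the \emph{main system}
\begin{equation}\label{main}
e_a\cdot y=\Omega_a+\tfrac12h(y,e_a),\qquad a=1,2,3 .
\end{equation}
Put $k=\chi/|\chi|$, and define three vectors $\phi^a$ by
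$\phi^a\cdot e_b=\delta^a_b$ and $\langle\phi^a,k\rangle=0$. By Cramer's
rule $|\phi^a|\le C/d$. Every vector decomposes as
$v=\sum_a(e_a\cdot v)\phi^a+\langle k,v\rangle k$. For $h=0$, the solutions of
(\ref{main}) therefore form the line found in \cite{CFM},
\[
Y(\lambda)=y_*+\lambda k,\qquad y_*=\sum_a\Omega_a\phi^a=O(d).
\]
In general, (\ref{main}) and $\langle k,y\rangle=\lambda$ are together
equivalent to
\begin{equation}\label{fixed}
y=Y(\lambda)+N(y),\qquad N(y)\equiv\tfrac12\sum_ah(y,e_a)\,\phi^a .
\end{equation}
The leading part of $N$ is
\[
N_0(y)\equiv-\tfrac16\sum_aR(y,e_a,y,e_a)\,\phi^a .
\]

By (\ref{double}), Taylor's formula in $e$ and in $y$ expresses $h$ through
$\partial_y^2\partial_e^2h$, which is bounded. The same holds for
$h+\frac13R(y,e,y,e)$, whose fourth derivatives are $O(|y|+|e|)$ by
(\ref{expansion}) and (\ref{scale}). Thus, on the unit ball,
\begin{equation}\label{estN}
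\begin{aligned}
|\partial^jN|&\le Cd\,|y|^{(2-j)_+}, && j\le M+1,\\
|\partial^j(N-N_0)|&\le Cd\,(d+|y|)^{3-j}, && j\le3 .
\end{aligned}
\end{equation}
For $|\lambda|\le\frac12$, the right-hand side of (\ref{fixed}) maps the unit
ball into itself and is a contraction of ratio $O(d)$. Its fixed point
$y(\lambda)$ is smooth in $\lambda$, and $|y(\lambda)|\le Cs$, where
\[
s\equiv d+|\lambda| .
\]
Differentiating (\ref{fixed}) gives $y'=(1-\partial N)^{-1}k=k+O(ds)$ and,
inductively, $y^{(j)}=O(d)$ for $2\le j\le M+1$. Finally, for $z=y-Y$ we have
\[
z-N_0(Y)=(N-N_0)(y)+\big[N_0(Y+z)-N_0(Y)\big].
\]
The first term and its derivatives are bounded by (\ref{estN}) and the chain
rule. The bracket is bilinear in $z$ and $2Y+z$, with coefficients $O(d)$.
This proves the following.

\begin{lemma}\label{lem-curve}
For $|\lambda|\le\frac12$, iterating $y\mapsto Y(\lambda)+N(y)$ from $y=0$
converges with ratio $O(d)$ to a solution $y(\lambda)=Y(\lambda)+z(\lambda)$
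of the main system. Every solution with $|y|\le\frac12$ is of this form, with
$\lambda=\langle k,y\rangle$. Moreover,
\[
z^{(j)}=O\big(d\,s^{(2-j)_+}\big)\quad(j\le M+1),\qquad
\big(z-N_0(Y)\big)^{(j)}=O\big(d\,s^{3-j}\big)\quad(j\le3).
\]
\end{lemma}

\section{The main scalar equation}
\label{sec-4}

The equation still to be solved is
\begin{equation}\label{scalar}
f(\lambda)\equiv y(\lambda)^2=0 .
\end{equation}
We compare $f$ with the quadratic of the flat theory and with a \emph{main
cubic}:
\begin{align}
q(\lambda)&=Y^2=y_*^2+2(k\cdot y_*)\lambda+k^2\lambda^2,\nonumber\\
p(\lambda)&=Y^2-\tfrac13\sum_a(Y\cdot\phi^a)\,R(Y,e_a,Y,e_a).\label{cubic}
\end{align}
Since $f-q=2Y\cdot z+z^2$ and $f-p=2Y\cdot(z-N_0(Y))+z^2$, lemma
\ref{lem-curve} gives
\begin{equation}\label{estf}
\begin{aligned}
(f-q)^{(j)}&=O\big(d\,s^{(3-j)_+}\big), && j\le M+1,\\
(f-p)^{(j)}&=O\big(d\,s^{4-j}\big), && j\le3 .
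\end{aligned}
\end{equation}
In particular, $f^{(j)}=O(d)$ for $3\le j\le M+1$.

The polynomial $q$ is never identically zero. If it were, $k$ would be null,
and $y_*$ and the three vectors $y_*-e_a$ would have zero square and be
orthogonal to $k$. They would all be proportional to $k$, which contradicts
$\chi\ne0$. Now, dividing the $e_a$ by $d$ replaces $q(\lambda)$ by
$q(d\lambda)/d^2$, and the triples of size one and thickness $\theta$ form a
compact set. Hence $\max_{|\lambda|\le d}|q|\ge cd^2$. On this interval $f-q$
and $p-q$ are $O(d^4)$, and we obtain:

\begin{lemma}\label{lem-lower}
Each of $|q|$, $|p|$ and $|f|$ has a maximum at least $cd^2$ on $[-d,d]$.
\end{lemma}

This lower bound limits the number of solutions. Let $2\le m\le M$, and let
$L=c_0d^{1/(m+1)}$, with $d$ so small that $d\le L\le\frac12$. Suppose that
$f$ has $m+1$ zeros in $[-L,L]$, counted with multiplicity. The remainder
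formula of Hermite interpolation gives
$|f|\le CdL^{m+1}=Cc_0^{m+1}d^2$ on $[-L,L]$. For small $c_0$ this contradicts
lemma \ref{lem-lower}.

It also locates them. At a zero $\bar\lambda$ of $f$ we have
$|p(\bar\lambda)|\le Cds^4$, with $s=d+|\bar\lambda|$. If no complex root of
$p$ is closer than $r$ to $\bar\lambda$, factorizing $p$ shows that
$|p|\le(1+s/r)^3|p(\bar\lambda)|$ on $[-d,d]$. Lemma \ref{lem-lower} then
requires $(1+s/r)^3\ge cd/s^4$. We have proved:

\begin{proposition}\label{prop-count}
There is $c_0>0$ such that, for $2\le m\le M$, the function $f$ has at most
$m$ zeros, counted with multiplicity, in $|\lambda|\le c_0d^{1/(m+1)}$. Every
zero with $|\lambda|\le c_0d^{1/4}$ lies within $Cs\,(s^4/d)^{1/3}$ of a
complex root of the main cubic.
\end{proposition}

\section{The emission conditions and the orientation}
\label{sec-5}

Two events joined by a causal (time-like) curve in $\mathcal U$ are joined by
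a causal (time-like) geodesic in $\mathcal U$ (\cite{ONeill}, chapter 14). So,
if a user exists, no two emission events are time-like separated, and
$e_a^2\ge0$. Conversely, suppose that all $e_a^2>0$ and that $y$ is a
future-pointing solution of (\ref{null}). Then $x$ cannot precede $\gamma_a$,
since $o$ would then precede $\gamma_a$. Hence $x$ is a user.

Following \cite{CFM}, the \emph{orientation} at a user is
\[
\hat\epsilon=\sgn\vol(\nabla\sigma_1,\nabla\sigma_2,\nabla\sigma_3,
\nabla\sigma_4)\in\{-1,0,1\}.
\]
Off the world-lines, $d\tau^A$ is a negative multiple of $d\sigma_A$. The
emission times are thus local coordinates exactly where $\hat\epsilon\neq0$.
The $\nabla\sigma_A$ are the tangents of the four incoming rays. The
observational rule of \cite{CFM2} involves only these vectors, so it gives
$\hat\epsilon$ in any space-time.

The sign $\hat\epsilon$ is unchanged if gradients and volume are computed
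with the constant metric at $o$. The gradients are then $y-\tilde e_a$ and
$y$, where $\tilde e_a=e_a+O(d^2)$ is the gradient of
$e_a\cdot y-\frac12h(y,e_a)$. Therefore
$\hat\epsilon=\sgn(\tilde\chi\cdot y)$, where $\tilde\chi=\chi+O(d^4)$ is
the configuration vector of the $\tilde e_a$. Differentiating (\ref{main})
gives $\tilde e_a\cdot y'=0$. As $y'=k+O(d)$, it follows that $y'$ is a
positive multiple of $\tilde\chi$. Since $f'=2y\cdot y'$, we have:

\begin{lemma}\label{lem-orient}
At a user, $\hat\epsilon=\sgn f'(\lambda)$. If all $e_a^2>0$, every zero of
$f$ with $y(\lambda)$ future-pointing is a user.
\end{lemma}

The central region of \cite{CFM} has a counterpart here. If $k^2\le-Cd$, the
curve $y(\lambda)$ is time-like in the tangent space at $o$, with the time
orientation of $k$. It meets the future null cone at most once. There is
then at most one user in $|y|\le\frac12$, and its orientation is
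$\sgn(u\cdot\chi)$.

\section{The coordinate transformation from emission to normal coordinates}
\label{sec-6}

We solve (\ref{scalar}) by applying the flat formula repeatedly to the
osculating quadratic of $f$:
\begin{equation}\label{iter}
\lambda_0=0,\qquad
\lambda_{n+1}=\lambda_n-\operatorname{Re}\left.
\frac{2f}{f'+\hat\epsilon\sqrt{f'^2-2ff''}}\right|_{\lambda_n}.
\end{equation}
If the denominator vanishes, the fraction is replaced by its equivalent form
$(f'-\hat\epsilon\sqrt{f'^2-2ff''})/f''$. For a user of zero orientation,
either sign may be taken for $\hat\epsilon$. This is Cauchy's classical
method \cite{Traub}, with the branch fixed by the orientation. We must show
that it reaches the correct zero from $\lambda_0=0$, even when that zero is
double or nearly double.

Let $\bar\lambda$ correspond to a user, with $|\bar\lambda|\le c_0d^{1/3}$,
and let $s=d+|\bar\lambda|$. Changing the signs of both $f$ and
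$\hat\epsilon$ leaves (\ref{iter}) invariant. By lemma \ref{lem-orient}, we
may thus suppose that $f'(\bar\lambda)\ge0$ and that the plus sign is used.
Put
\[
Q=sf'(\bar\lambda)+\tfrac12s^2|f''(\bar\lambda)| .
\]
The interval $[\bar\lambda-s,\bar\lambda+s]$ contains $[-d,d]$. Taylor's
formula and lemma \ref{lem-lower} give $cd^2\le Q+Cds^3$, so $Q\ge cd^2/2$
for small $c_0$. On $[-1,1]$, the function $F(t)=f(\bar\lambda+st)/Q$ then
satisfies
\[
F(0)=0,\quad F'(0)\ge0,\quad F'(0)+\tfrac12|F''(0)|=1,\quad
|F'''|\le\eta\equiv Cs^3/d .
\]
We take $c_0$ and $d$ so small that $\eta\le1/64$.

Suppose that $t_n=(\lambda_n-\bar\lambda)/s$ lies in $[-1,1]$, as $t_0$ does.
Write the second-order Taylor polynomial of $F$ at $t_n$ as
$A_2t^2+A_1t+A_0$. Then
\[
|A_0|\le\eta|t_n|^3,\qquad |A_1-F'(0)|\le\eta t_n^2,\qquad
|A_2-\tfrac12F''(0)|\le\eta .
\]
With $\Delta=A_1^2-4A_0A_2$, the next iterate $t_{n+1}$ is the real part of
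the root
\[
t_+=\frac{-2A_0}{A_1+\sqrt\Delta}=\frac{-A_1+\sqrt\Delta}{2A_2}.
\]
If $F'(0)\ge\frac12$, then $A_1\ge\frac14$, and the first expression gives
$|t_+|\le8\eta|t_n|^3$. Otherwise $|A_2|\ge\frac14$. For either sign of
$\Delta$ one has $\big|\sqrt\Delta-|A_1|\big|\le2\sqrt{|A_0A_2|}$. Also
$|A_1|-A_1\le2\eta t_n^2$, because $F'(0)\ge0$. The second expression now gives
$|t_+|\le4\eta t_n^2+2\sqrt\eta\,|t_n|^{3/2}$. In both cases the step is well
defined, and
\begin{equation}\label{rate}
|t_{n+1}|\le3\sqrt\eta\,|t_n|^{3/2}\le\tfrac38|t_n|^{3/2}.
\end{equation}

Finally, by proposition \ref{prop-count} with $m=2$, two distinct zeros in
$|\lambda|\le c_0d^{1/3}$ are simple and consecutive, so $f'$ has opposite
signs at them. Using $|\lambda|\le|y|$ and restoring $\Lambda$, we arrive at
the first main result.

\begin{theorem}\label{th-transf}
There are constants $c_0,d_0>0$, depending only on $\theta$ and $M$, with the
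following property. In any space-time, consider a configuration of thickness
$\theta$ and size $d\le d_0\Lambda$, where $\Lambda$ is a curvature scale at
$\gamma_4$.

{\rm(i)} For $2\le m\le M$, it has at most $m$ users with
$|y|\le c_0(d\Lambda^m)^{1/(m+1)}$.

{\rm(ii)} Two distinct users with $|y|\le c_0(d\Lambda^2)^{1/3}$ have opposite
non-zero orientations. Every user in this ball is given, in terms of its
emission times and its orientation, by
\begin{equation}\label{transf}
x=\exp_{\gamma_4}\,y\Big(\lim_{n\to\infty}\lambda_n\Big),
\end{equation}
with $y(\lambda)$ as in lemma \ref{lem-curve} and $\lambda_n$ as in
{\rm(\ref{iter})}. The rate {\rm(\ref{rate})} holds for all these users,
including those of zero orientation.
\end{theorem}

In Minkowski space-time $\Lambda$ is arbitrary, so the theorem covers every
configuration with $\chi\ne0$ and every user. There $y=Y$ and $f=q$, the first
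step is exact, and (\ref{transf}) reads
\[
x=\gamma_4+y_*-\frac{y_*^2\,\chi}
{y_*\cdot\chi+\hat\epsilon\sqrt{(y_*\cdot\chi)^2-y_*^2\chi^2}} .
\]
This is theorem 2 of \cite{CFM}.

None of the exponents in (i) can be improved, even in vacuum. Appendix
\ref{app-waves} proves the following.

\begin{proposition}\label{prop-waves}
For every $m\ge2$ there is a family of vacuum plane waves with a common
curvature scale, and in them configurations of fixed thickness and size
$d\to0$, having $m+1$ users of non-zero orientation with
$|y|=O(d^{1/(m+1)})$.
\end{proposition}

\section{The range of a positioning system}
\label{sec-7}

\subsection{Tetrahedral constellations}

We now fix the space-time, the world-line of emitter 4 and the event
$o=\gamma_4(\tau^4)$. A \emph{tetrahedral constellation} is a family of
positioning systems in which the other three world-lines depend smoothly on
$\delta\ge0$ and coincide with the fourth at $\delta=0$, their deviation
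vectors $r_a\in u^\perp$ at $o$ being linearly independent. In normal
coordinates these world-lines are $tu+X_a(t,\delta)$, where $X_a\in u^\perp$
and
\[
X_a(t,0)=O(t^2),\qquad \partial_\delta X_a(0,0)=r_a .
\]
The emitters need not be geodesic. We shrink $\mathcal U$ so that
$|\partial_tX_a|\le\frac12$ for small $\delta$. Constants may now depend on
all these data.

\begin{definition}
The \emph{distance} of a user is $D=-u\cdot y$. The \emph{range} $L(\delta)$
is the infimum of $\max(D,D')$ over the pairs of distinct users having the
same orientation and the same four emission times, the fourth being $\tau^4$.
It is infinite if there is no such pair.
\end{definition}

If a configuration has a user, the condition $e_a^2\ge0$ gives
$|t|\le|X_a|\le C\delta+\frac12|t|$ at each emission event. The three values
of $t$ can therefore be written as $\delta\,v\cdot r_a$, with $v$ in a bounded
subset of $u^\perp$. We use $v$ in place of $\tau^1,\tau^2,\tau^3$. Then
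\[
e_a=\delta\,\hat e_a,\qquad \hat e_a=(v\cdot r_a)\,u+r_a+O(\delta).
\]
The size is comparable to $\delta$ and the thickness is uniform. The
quantities $\hat e_a$, $k$, $\hat y_*=y_*/\delta$ and
$\hat\phi^a=\delta\,\phi^a$ are smooth in $(v,\delta)$ up to $\delta=0$. At
$\delta=0$ the vector $u+v$ is orthogonal to the $\hat e_a$. Exchanging two
emitters if necessary, we have there $k=(u+v)/|u+v|$.

To examine distances of order $\delta^{1/3}$, put
$\Phi_\delta(\mu)=\delta^{-2}f(\sqrt2\,\delta^{1/3}\mu)$. By (\ref{cubic}) and
(\ref{estf}),
\begin{equation}\label{Phi}
\Phi_\delta(\mu)=\hat y_*^2+\alpha\mu+\beta\mu^2+\omega\mu^3+O(\delta^{1/3}),
\end{equation}
where
\begin{equation}\label{coef}
\begin{gathered}
\alpha=2\sqrt2\,\delta^{-2/3}\,k\cdot\hat y_*,\qquad
\beta=2\,\delta^{-4/3}k^2,\\
\omega=-\frac{2\sqrt2}{3}\sum_a(k\cdot\hat\phi^a)\,R(k,\hat e_a,k,\hat e_a).
\end{gathered}
\end{equation}
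The bound on the remainder holds with three derivatives in $\mu$, uniformly
for bounded $v$ and $\mu$.

\subsection{The critical directions}

The coefficients $\alpha$ and $\beta$ can stay bounded only if $k^2$ and
$k\cdot\hat y_*$ tend to zero. Let us study these two conditions at
$\delta=0$.

The first says that $v$ is a unit vector $n$. Then $k=\ell/\sqrt2$, with
$\ell=u+n$. Write $n=\sum_ab_ar_a$, and let $r_a^\perp$ be the projection of
$r_a$ on the \emph{screen} orthogonal to $u$ and $n$. We have
\[
\hat e_a=(n\cdot r_a)\,\ell+r_a^\perp,\qquad \ell=\sum_ab_a\hat e_a,\qquad
\ell\cdot\hat\phi^a=b_a .
\]
Consequently,
\begin{equation}\label{defT}
2\,\ell\cdot\hat y_*=\tr T(n),\qquad
T(n)\equiv\sum_ab_a\,r_a^\perp\otimes r_a^\perp .
\end{equation}
The two conditions thus define the set of \emph{critical directions}
\[
\Gamma=\{n:\ |n|=1,\ \tr T(n)=0\}.
\]
A point of $\Gamma$ is \emph{regular} if the differential of $\tr T$ on the
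sphere is non-zero there.

For $n\in\Gamma$, the vector $\hat y_*$ is a multiple of $\ell$ plus a screen
vector $y^\perp$, and $2r_a^\perp\cdot y^\perp=|r_a^\perp|^2$. So the
projections of the four vertices $0,r_1,r_2,r_3$ lie on a circle of centre
$y^\perp$ and radius $\rho(n)>0$, and $\hat y_*^2=\rho(n)^2$. In other words,
$n$ and $\rho$ are the axis direction and the radius of a cylinder
circumscribed about the tetrahedron. These directions are known to form a
cubic curve \cite{Devillers}.

For a screen vector $r$, the difference $R(\ell,r,\ell,r)-W(\ell,r,\ell,r)$
equals $\frac12\mathrm{Ric}(\ell,\ell)|r|^2$. As $\tr T=0$, the Ricci tensor
drops out of (\ref{coef}), and $\omega=-w(n)/3$ on $\Gamma$, where
\begin{equation}\label{defw}
w(n)\equiv\sum_ab_a\,W(\ell,r_a^\perp,\ell,r_a^\perp).
\end{equation}
Both $w$ and $\rho$ are continuous on the compact set $\Gamma$. We define
\begin{equation}\label{kappa}
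\kappa\equiv\max_{n\in\Gamma}\frac{w(n)}{3\rho(n)^2}.
\end{equation}

Let $E$ and $B$ be the electric and magnetic parts of $W$ relative to $u$, and
let $\nu_A$ be the unit normals to the four faces of the tetrahedron. The next
result is proved in appendix \ref{app-kappa}.

\begin{proposition}\label{prop-kappa}
The set $\Gamma$ is non-empty and its regular points are dense in it. It
contains the directions of the edges, where $w=0$, so that $\kappa\ge0$.
Moreover, $\kappa=0$ if and only if
\begin{equation}\label{blind}
B=0\qquad\text{and}\qquad
E(\nu_1,\nu_1)=E(\nu_2,\nu_2)=E(\nu_3,\nu_3)=E(\nu_4,\nu_4).
\end{equation}
\end{proposition}

\subsection{Asymptotic expression of the range}

\noindent\textbf{Lower bound.} Suppose that, along a sequence $\delta\to0$,
there are pairs of users as in the definition of the range, with
$\max(D,D')/\delta^{1/3}\to A<\infty$. By lemma \ref{lem-orient}, either both
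corresponding zeros of $f$ are multiple, or there is another zero between
them. So $\Phi_\delta$ has three bounded zeros $\mu_1\le\mu_2\le\mu_3$,
counted with multiplicity, of which $\mu_1$ and $\mu_3$ are the users.

By Rolle's theorem, $\Phi_\delta''$ and $\Phi_\delta'$ each vanish somewhere
in $[\mu_1,\mu_3]$. Then (\ref{Phi}) shows first that $\beta$ is bounded, and
next that $\alpha$ is bounded. Pass to a subsequence along which $v$,
$\alpha$, $\beta$ and the $\mu_i$ converge, and keep the same letters for the
limits of $\alpha$, $\beta$ and $\mu_i$. By (\ref{coef}), $v$ tends to some
$n\in\Gamma$. Hence $\Phi_\delta$ tends, with three derivatives, to
\begin{equation}\label{limit}
P(\mu)=\rho(n)^2+\alpha\mu+\beta\mu^2-\tfrac13w(n)\mu^3 .
\end{equation}
This non-zero polynomial vanishes at the three $\mu_i$, with multiplicity.
Therefore $w(n)\ne0$ and
\begin{equation}\label{product}
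\mu_1\mu_2\mu_3=3\rho(n)^2/w(n).
\end{equation}
Since $D=-\lambda\,u\cdot k+O(\delta)$ and $-u\cdot k\to1/\sqrt2$, the limits
of $D/\delta^{1/3}$ for the two users are $\mu_1$ and $\mu_3$. Thus
$\mu_1\ge0$ and $\mu_3=A$. From (\ref{product}), $w(n)>0$ and
$A^3\ge1/\kappa$. In particular, no such sequence exists if $\kappa=0$.

\medskip\noindent\textbf{Upper bound.} Suppose $\kappa>0$, and let
$A^3>1/\kappa$. By proposition \ref{prop-kappa}, there is a regular point
$n\in\Gamma$ with $w(n)>0$ and $3\rho(n)^2/w(n)<A^3$. Choose
$0<\mu_1<\mu_2<\mu_3<A$ satisfying (\ref{product}). Then
$\rho(n)^2\prod_i(1-\mu/\mu_i)$ has the form (\ref{limit}), for certain
numbers $\alpha$ and $\beta$.

At $\delta=0$ we have $k^2=(|v|^2-1)/(|v|^2+1)$. By (\ref{defT}) and the
regularity of $n$, the map $v\mapsto(k^2,k\cdot\hat y_*)$ vanishes at $v=n$
and has rank two there. The implicit function theorem provides
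$v(\delta)\to n$ for which (\ref{coef}) gives exactly the chosen $\alpha$ and
$\beta$. For these emission times, $\Phi_\delta$ has three simple zeros tending
to the $\mu_i$, and its derivative has alternating signs at them.

The corresponding vectors $y$ are future-pointing, with
$D/\delta^{1/3}\to\mu_i$. Since $w(n)\neq0$, $n$ is not an edge direction, and
$\hat e_a^2\to|r_a^\perp|^2>0$. By lemma \ref{lem-orient}, the three solutions
are users, and the first and third have the same orientation. Hence
$L(\delta)<A\delta^{1/3}$ for all small $\delta$.

\medskip
The two bounds and proposition \ref{prop-kappa} give the second main result.

\begin{theorem}\label{th-range}
Consider any tetrahedral constellation in any space-time. If the Weyl tensor
at $o$ does not satisfy {\rm(\ref{blind})}, then $\kappa>0$ and
\begin{equation}\label{law}
\lim_{\delta\to0}\frac{L(\delta)}{\delta^{1/3}}=\kappa^{-1/3}.
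\end{equation}
In that case, for every $A>\kappa^{-1/3}$ and all small $\delta$, three users
at distances below $A\delta^{1/3}$ receive the same four times, with
alternating non-zero orientations. If {\rm(\ref{blind})} holds, then
$L(\delta)/\delta^{1/3}\to\infty$.
\end{theorem}

As the three orientations are non-zero, a whole open set of emission times is
received three times. So the region where $\hat\epsilon\ne0$ cannot be covered
by two emission coordinate domains, in contrast with the front and back
domains of flat space-time.

The four tensors $\nu_A\otimes\nu_A$ are linearly independent. Hence
(\ref{blind}) defines a two-dimensional subspace of the ten-dimensional space
of Weyl tensors. A purely electric Weyl tensor is diagonalizable, so for
Petrov types II, III and N the law (\ref{law}) holds for \emph{every}
tetrahedral constellation.

\medskip\noindent\textbf{Example.} Take a translate of the regular tetrahedron
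with vertices $(1,1,1)$, $(-1,-1,1)$, $(1,-1,-1)$, $(-1,1,-1)$. Then $\Gamma$
consists of the three circles $n_xn_yn_z=0$. For
$n=(\cos\varphi,\sin\varphi,0)$, with $n'=dn/d\varphi$, one finds
\[
T=\cos2\varphi\,(n'\otimes\partial_z+\partial_z\otimes n'),\qquad
\rho^2=2+\tfrac14\sin^22\varphi .
\]
Let $B=0$, and let $E_{yz}=E_{zy}=\mathcal E>0$ be the only non-zero components
of $E$. By (\ref{EB}) below, $w=4\mathcal E\cos2\varphi\cos\varphi$ on this
circle. The circle $n_y=0$ gives the same values, and $w=0$ on $n_x=0$. Thus
$\kappa=2\mathcal E/3$ and $L\sim(3\delta/2\mathcal E)^{1/3}$.

\medskip
If $W\ne0$ at $o$, then either $B\ne0$, or the trace-free tensor $E$ is
non-zero and $E(\nu,\nu)$ is not constant on unit vectors. Some tetrahedron
therefore violates (\ref{blind}), and it can be realized by geodesic emitters.
If instead $W\equiv0$, the light cones are locally those of Minkowski
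space-time and \cite{CFM} applies, as noted in \cite{Feng}. We obtain a
counterpart, for non-degenerate configurations, of the criterion of \cite{NB}.

\begin{corollary}
A space-time is conformally flat if and only if every event has a convex
neighbourhood in which, for all positioning systems, users of non-zero
orientation are determined by their emission times and orientation. It is
enough to test tetrahedral constellations of freely falling emitters.
\end{corollary}

\section{Discussion}
\label{sec-8}

The flat description of positioning, with two solutions separated by one
sign, remains exactly true in a gravitational field up to a distance of order
$(d\Lambda^2)^{1/3}$. There the transformation is (\ref{transf}). For a small
constellation this distance is much larger than its size but much smaller
than the curvature scale. Thus the observational rule of \cite{CFM2} stops
singling out the user in a region where the metric is still nearly flat. The
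reason is that the flat quadratic can be of order $d^2$ over a long interval,
while the curvature term grows like $d\lambda^3/\Lambda^2$. Up to distances of
order $(d\Lambda^3)^{1/4}$ there are at most three users, and proposition
\ref{prop-count} approximates them by roots of the cubic (\ref{cubic}).

The results have three limitations. The exact transformation requires the
world function, whereas the cubic needs only the Riemann tensor at one event.
The constellation must be small compared with the curvature scale, so nothing
is asserted about satellites that surround the source of the field. Finally,
when (\ref{blind}) holds we have shown only that the range exceeds every
multiple of $\delta^{1/3}$; its order is not determined here.

\appendix

\section{Proof of proposition \ref{prop-kappa}}
\label{app-kappa}

We work in the Euclidean space $u^\perp$. Let $g_1,g_2,g_3$ be the basis dual
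to $r_1,r_2,r_3$, and let $g_4=-g_1-g_2-g_3$. These vectors are normal to the
faces, and we take $\nu_A=g_A/|g_A|$. Put
\[
b_A=n\cdot g_A,\qquad \pi_A=\prod_{A'\ne A}b_{A'},\qquad
V=r_1\cdot(r_2\times r_3).
\]
The $b_a$ are those of section \ref{sec-7}, and $\sum_Ab_A=0$. We have
$n\times r_1=V(b_3g_2-b_2g_3)$, and cyclically. Expanding,
\[
\sum_ab_a\,(n\times r_a)\otimes(n\times r_a)
=-V^2\sum_A\pi_A\,g_A\otimes g_A .
\]
The left-hand side is $T$ rotated through a right angle in the screen. This
rotation preserves the trace and reverses the sign of a trace-free symmetric
tensor. Hence
\begin{equation}\label{Tid}
\tr T=-V^2\sum_A\pi_A|g_A|^2,\qquad\text{and}\qquad
T=V^2\sum_A\pi_A\,g_A\otimes g_A\ \text{ on }\Gamma .
\end{equation}

\medskip\noindent\textbf{Edge directions.} By (\ref{Tid}), if one $b_A$
vanishes on $\Gamma$, so does a second one. Then $n$ is parallel to an edge.
Conversely, every edge direction belongs to $\Gamma$ and has $T=0$, hence
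$w=0$.

Consider the edge direction $n_0$ where $b_1=b_2=0$. There $b_3=-b_4\ne0$, and
$(b_1,b_2)$ are local coordinates on the sphere. Since
\[
\tr T=-V^2b_3b_4\big(b_2|g_1|^2+b_1|g_2|^2\big)+O(b_1b_2),
\]
the point $n_0$ is regular. With the parameter $\zeta=b_2|g_1|^2$ along
$\Gamma$, equation (\ref{Tid}) gives
\begin{equation}\label{edge}
T=V^2b_3b_4\,\zeta\,(\nu_1\otimes\nu_1-\nu_2\otimes\nu_2)+O(\zeta^2).
\end{equation}

\medskip\noindent\textbf{Density of the regular points.} At a non-regular
point no $b_A$ vanishes. By homogeneity, $\Psi=\sum_A|g_A|^2/b_A$ has there a
critical point, of value zero, on the hyperplane $\sum_Ab_A=0$. So
$|g_A|^2/b_A^2$ is independent of $A$, which leaves finitely many directions.

Each $|g_A|$ is strictly less than the sum of the other three. As
$\sum_Ab_A=0$, two of the $b_A$ must be positive and two negative. The Hessian
$\mathrm{diag}(2|g_A|^2/b_A^3)$ is then indefinite on the hyperplane, as one
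sees by varying only the positive pair or only the negative pair. Therefore
$\tr T$ takes both signs, and so vanishes, in every small punctured disc around
the point. These zeros are regular points of $\Gamma$.

\medskip\noindent\textbf{The case $\kappa=0$.} The symmetric trace-free
tensors $E$ and $B$ satisfy, for spatial vectors,
\[
\begin{gathered}
W(u,r,u,r)=E(r,r),\qquad W(u,r,n,r)=B(r,n\times r),\\
W(n,r,n,r)=-E(n\times r,n\times r).
\end{gathered}
\]
The sign convention for $B$ is immaterial. For $r$ in the screen it follows
that
\begin{equation}\label{EB}
W(\ell,r,\ell,r)=2E(r,r)+E(n,n)|r|^2+2B(r,n\times r).
\end{equation}

If (\ref{blind}) holds, then (\ref{Tid}) and (\ref{EB}) give
$w=2V^2\sum_A\pi_AE(g_A,g_A)$ on $\Gamma$. This is a constant multiple of
$\tr T$, so $w=0$ and $\kappa=0$.

Conversely, let $\kappa=0$, so that $w\le0$ on $\Gamma$. The term of $w$
linear in $\zeta$ must then vanish at both $n_0$ and $-n_0$. By (\ref{edge}),
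\[
W(\ell,\nu_1,\ell,\nu_1)=W(\ell,\nu_2,\ell,\nu_2)\qquad
\text{for }\ell=u\pm n_0 .
\]
Adding and subtracting these two equations, and using (\ref{EB}), we get
\[
E(\nu_1,\nu_1)=E(\nu_2,\nu_2),\qquad
B(\nu_1,n_0\times\nu_1)=B(\nu_2,n_0\times\nu_2).
\]
The same holds for every pair of faces, which proves the condition on $E$.

Put $B_A=B(\nu_A,\nu_A)$. As $n_0$ is proportional to $\nu_1\times\nu_2$, the
second equation reads $2B(\nu_1,\nu_2)=(B_1+B_2)\,\nu_1\cdot\nu_2$. Thus
\[
2B(g_A,g_{A'})=(B_A+B_{A'})\,g_A\cdot g_{A'}
\]
for all $A$ and $A'$, the case $A=A'$ being trivial. Summing over $A$ shows
that $\sum_AB_Ag_A$ is orthogonal to every $g_{A'}$, and so is zero. The only
linear relation among the $g_A$ is $\sum_Ag_A=0$. Hence the $B_A$ are equal,
and $B$ is a multiple of the Euclidean metric. Being trace-free, it vanishes.

\section{Proof of proposition \ref{prop-waves}}
\label{app-waves}

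Consider the vacuum plane waves
\[
ds^2=-2\,dU\,dV+dX^2+dZ^2-a(U)(X^2-Z^2)\,dU^2,\qquad
a(U)=\sum_{j=0}^{m-2}a_jU^j .
\]
For bounded coefficients $a_j$ they have a common curvature scale at the
origin $o$, and $h$ depends smoothly on the $a_j$. Along the null geodesic
$V=X=Z=0$, with tangent $\ell=\partial_U$, the vectors $\partial_X$ and
$\partial_Z$ are parallel. The Jacobi equations in these two directions are
$J''=\mp aJ$. Let $C_\pm$ and $S_\pm$ be their solutions with initial data
$(1,0)$ and $(0,1)$ respectively.

Write $\ell=u+n$ at $o$, with $u$ and $n$ orthonormal and orthogonal to
$\partial_X$ and $\partial_Z$. By (\ref{edge}), every tetrahedron has regular
critical directions with $T\ne0$. After a rotation, we may suppose that $n$ is
one of them and that
\[
T(n)=T_0\,(\partial_X\otimes\partial_X-\partial_Z\otimes\partial_Z),\qquad
T_0\ne0 .
\]
Take the configurations $e_a=\delta\,((v\cdot r_a)u+r_a)$.

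By (\ref{double}), $N/\delta$ is smooth up to $\delta=0$. Hence
$\psi=(f-q)/\delta$ is smooth in $(\lambda,v,a_j,\delta)$ up to $\delta=0$. At
$\delta=0$, $v=n$ and $\lambda=\sqrt2\,\mu$, its value is
\[
\psi=\tfrac12\,\mu\sum_ab_a\,\partial_e^2h(\mu\ell,0)[\hat e_a,\hat e_a].
\]
By (\ref{defh}), $\frac12\partial_e^2h(\mu\ell,0)$ is the Hessian at $o$ of
$\sigma(\exp_o\mu\ell,\cdot)$ minus the metric. This Hessian maps $J(0)$ to
$-\mu J'(0)$, where $J$ is a Jacobi field with $J(\mu)=0$. So it fixes $\ell$,
and has eigenvalues $\mu C_\pm(\mu)/S_\pm(\mu)$ on $\partial_X$ and
$\partial_Z$. Therefore
\[
\psi=T_0\,\mu^2\left(\frac{C_+}{S_+}-\frac{C_-}{S_-}\right).
\]
We have $(C_\pm/S_\pm)'=-S_\pm^{-2}$ and $C_\pm/S_\pm=\mu^{-1}+O(\mu)$.
Inserting the power series of $S_\pm$ shows that the coefficient of
$\mu^{j+3}$ in $\psi$ is
\begin{equation}\label{triangular}
-\frac{4T_0\,a_j}{(j+1)(j+2)(j+3)}+P_j(a_0,\dots,a_{j-1}),
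\end{equation}
where $P_j$ is a polynomial without constant term.

Choose distinct positive numbers $\mu_1,\dots,\mu_{m+1}$, and expand
\[
\rho(n)^2\prod_{i=1}^{m+1}(1-\mu/\mu_i)=\sum_{j=0}^{m+1}\beta_j\mu^j .
\]
Take as base point $\delta=0$, $v=n$, $a_0=\dots=a_{m-3}=0$. Fix $a_{m-2}$ so
that the coefficient of $\mu^{m+1}$ in $\psi$ equals $\beta_{m+1}$ there.

Let $f_j$ be the Taylor coefficients of $f(\sqrt2\,\mu)$ at $\mu=0$. The $m$
functions
\[
f_1/\delta,\quad f_2,\quad f_3/\delta,\ \dots,\ f_m/\delta
\]
are smooth and vanish at the base point. At $\delta=0$, by (\ref{estf}), the
first two equal $2\sqrt2\,k\cdot\hat y_*$ and $2k^2$. These do not depend on
the $a_j$ and have rank two in $v$. By (\ref{triangular}), the remaining ones
have an invertible triangular Jacobian in $a_0,\dots,a_{m-3}$. The implicit
function theorem thus provides parameters, tending to the base point as
$\delta\to0$, for which
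\[
f_j=\beta_j\,\delta^{2-j/(m+1)},\qquad 1\le j\le m .
\]
In addition, $f_0/\delta^2\to\rho(n)^2$, $f_{m+1}/\delta\to\beta_{m+1}$ and
$f^{(m+2)}=O(\delta)$. Consequently
\[
\delta^{-2}f\big(\sqrt2\,\delta^{1/(m+1)}\mu\big)\longrightarrow
\rho(n)^2\prod_{i=1}^{m+1}(1-\mu/\mu_i),
\]
together with the first derivative, uniformly for bounded $\mu$. So $f$ has
$m+1$ simple positive zeros of order $\delta^{1/(m+1)}$, at which $y$ is
future-pointing. Since $T(n)\ne0$, $n$ is not an edge direction, and $e_a^2>0$
for small $\delta$. By lemma \ref{lem-orient}, these zeros are users of
non-zero orientation.

\end{document}
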